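\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\recHML}{\textsc{recHML}}
\newcommand{\sHML}{\textsc{sHML}}
\newcommand{\sv}[1]{\ensuremath{\textsc{sHML}^{\vee}_{#1}}}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\T}{\mathsf{tt}}
\newcommand{\F}{\mathsf{ff}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\tr}{\mathsf{true}}
\newcommand{\fa}{\mathsf{false}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\ack}{\mathsf{ack}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{tp}}
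\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\tree}{\mathrm{tree}}
\newcommand{\runs}{\mathrm{runs}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\weak}[1]{\overset{#1}{\Longrightarrow}}

\begin{document}
\title{Try, Try Again: The Exact Limits of Monitorability over Multiple Executions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monitor that observes several executions of one system can detect violations of branching-time properties that no single execution reveals. Achilleos, Francalanza and Xuereb identified the fragment of the modal $\mu$-calculus that their multi-run monitors verify, assuming that every internal action is deterministic. We remove both this assumption and the restriction to their monitors. For every choice of deterministic actions, we give a syntactic fragment that captures exactly the formulae whose violations can be recognised from finitely many traces, by any means. One non-deterministic internal action collapses this fragment to the finite disjunctions of single-run monitorable formulae. Moreover, every formula, monitorable or not, has a finite monitor that rejects precisely the non-empty sets of traces that prove a violation. Deciding monitorability is \EXP-complete, for multiple runs as well as for one. For finitely many actions, the worst-case number of traces needed for a verdict is computable.
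\end{abstract}

\section{Introduction}

Runtime verification draws conclusions about a system from the executions that it exhibits. For branching-time properties, one execution carries little information. In \recHML, a presentation of the modal $\mu$-calculus, the properties whose violations can always be detected in a single run are those of the fragment \sHML, which has no disjunctions~\cite{FAI}. Achilleos, Francalanza and Xuereb~\cite{AFX} showed that more can be detected from a \emph{history}, a finite set of traces gathered over repeated runs, provided that some actions are known to be deterministic.

\begin{example}\label{ex:one}
A server accepts requests ($\get$), which it may acknowledge ($\ack$) or fail ($\err$). The formula
\[\varphi_1=[\get]([\ack]\F\vee[\err]\F)\]
forbids a request from leading to a state where both outcomes are possible. If $\get$ is deterministic, then the traces $\get\,\ack$ and $\get\,\err$ pass through the same state. Together they prove that $\varphi_1$ is violated. \qed
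\end{example}

The main result of~\cite{AFX} is that a formula is monitorable over multiple runs exactly when it can be written in \sHML\ extended with disjunctions that are preceded by deterministic actions only. This result has two restrictions. It assumes that all \emph{internal} actions, which are visible in traces but not to formulae, are deterministic. The assumption fails for the actor systems studied in the same paper. It also measures monitorability against one grammar of monitors, which leaves open whether a more powerful analysis of histories could verify more.

\begin{example}\label{ex:two}
Let $\delta$ be a non-deterministic internal action. The systems
\[\delta.\get.(\ack.0+\err.0)\quad\text{and}\quad\delta.\get.\ack.0+\delta.\get.\err.0\]
have the same traces, and only the first violates $\varphi_1$. So no analysis of histories detects all violations of $\varphi_1$ without false alarms. The history of Ex.~\ref{ex:one} nevertheless remains a proof of violation. \qed
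\end{example}

Whether a history proves a violation may also depend on behaviour that has not been observed.

\begin{example}\label{ex:three}
The formula $\varphi_2=\varphi_1\wedge[\get]\dia{\ack}\T$ adds that every request can be acknowledged. Its violation by $\get.0$ cannot be detected, since $\get.\ack.0$ satisfies it and has more traces. Yet the single trace $\get\,\err$ refutes $\varphi_2$, although it refutes neither conjunct. \qed
\end{example}

This paper determines what can be concluded from histories, with no condition on the actions or on the means of analysis. Our contributions are:
\begin{enumerate}
\item A combinatorial description of the histories that prove a violation (Sec.~\ref{sec:concl}), and a monitor for every \recHML\ formula that rejects exactly these histories (Thm.~\ref{thm:opt}).
\item A syntactic characterisation of monitorability that holds for every choice of deterministic actions and against arbitrary analyses of histories (Thm.~\ref{thm:max}). This is our main result.
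\item A proof that deciding monitorability is \EXP-complete (Thm.~\ref{thm:exp}), also in the single-run setting (Cor.~\ref{cor:single}).
\item The computability of the worst-case number of traces needed for a verdict, and a tight linear bound on this number when some internal action is non-deterministic (Thm.~\ref{thm:runs}).
\end{enumerate}
The proofs are given in the appendices.

\section{Preliminaries}\label{sec:prelim}

We work in the setting of~\cite{AFX}. A \emph{signature} consists of disjoint, possibly infinite, sets $E$ of external actions and $I$ of internal actions, and a set $D\subseteq A=E\cup I$ of deterministic actions. We let $\alpha$ range over $E$ and $\gamma$ over $I$. For $u\in A^*$, the Boolean $\det(u)$ is $\tr$ iff $u\in D^*$, and $\bar u$ is $u$ with its internal actions erased.

An \emph{instrumentable labelled transition system} (ILTS) has transitions labelled by $A\cup\{\tau\}$, where $\tau$ is silent. Its states carry an equivalence $\simeq$ that is a strong bisimulation. It satisfies two conditions:
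\begin{itemize}
\item \emph{Confluence.} If $p\step{\tau}p'$ and $p\step{\eta}p''$, then either $\eta=\tau$ and $p'\simeq p''$, or $p'\step{\eta}q$ and $p''\step{\tau}q$ for some $q$.
\item \emph{Determinism.} If $\eta\in D$, $p\step{\eta}p'$ and $p\step{\eta}p''$, then $p'\simeq p''$.
\end{itemize}
Systems are black boxes, so by a \emph{system} we mean any state of any ILTS over the signature (see Rem.~\ref{rem:class}). The set $T_p\subseteq A^*$ of \emph{traces} of $p$ consists of the labels of the finite paths from $p$, with $\tau$ erased. A \emph{history} is a finite set $H\subseteq A^*$, and $p$ \emph{produces} it if $H\subseteq T_p$. We put $u^{-1}H=\{v\mid uv\in H\}$. We write $p\weak{\alpha}q$ if some path from $p$ to $q$ consists of one $\alpha$-step and any number of silent and internal steps.

\medskip\noindent\textbf{Formulae.}
The logic \recHML\ has the grammar
\begin{align*}
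\varphi::={}&\T\mid\F\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid[\alpha]\varphi\mid\dia{\alpha}\varphi\\
&\mid\max X.\varphi\mid\min X.\varphi .
\end{align*}
It has the usual semantics, with modalities interpreted over $\weak{\alpha}$. As in~\cite{AFX}, formulae are closed and guarded. We write $\neg\varphi$ for the dual of $\varphi$. Entailment and equivalence ($\equiv$) are taken over all systems.

The fragment \sv{} omits $\dia{\alpha}$ and $\min$, and \sHML\ also omits $\vee$. For $C\subseteq E$, the fragment \sv{C} consists of the \sv{} formulae in whose infinite unfolding no disjunction lies below a modality $[\alpha]$ with $\alpha\notin C$. By guardedness and distributivity, \sv{\emptyset} expresses exactly the finite disjunctions of \sHML\ formulae.

\medskip\noindent\textbf{Monitors.}
The monitors of~\cite{AFX} are given by
\[m::=\no\mid\mathsf{end}\mid X\mid m\otimes m\mid m\oplus m\mid\alpha.m\mid\mathsf{rec}\,X.m .\]
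The synthesis $\syn(\psi)$ of $\psi\in\sv{}$ replaces $\F,\T,\wedge,\vee,[\alpha],\max$ by $\no,\mathsf{end},\otimes,\oplus,\alpha.,\mathsf{rec}$, respectively. Histories are analysed by the least relation $\rej(H,f,m)$, with $f$ a Boolean flag, that is closed under the following rules.
\begin{itemize}
\item $\rej(H,f,\no)$ if $H\neq\emptyset$.
\item $\rej(H,f,\alpha.m)$ if $\rej(\alpha^{-1}H,f\wedge\det(\alpha),m)$.
\item $\rej(H,f,\alpha.m)$ if $\rej(\gamma^{-1}H,f\wedge\det(\gamma),\alpha.m)$.
\item $\rej(H,f,m_1\otimes m_2)$ if $\rej(H,f,m_i)$ for some $i$.
\item $\rej(H,\tr,m_1\oplus m_2)$ if $\rej(H,\tr,m_i)$ for both $i$.
\item $\rej(H,f,\mathsf{rec}\,X.m)$ if $\rej(H,f,m[\mathsf{rec}\,X.m/X])$.
\end{itemize}
Monitor $m$ \emph{rejects} $H$ if $\rej(H,\tr,m)$. It is \emph{sound} for $\varphi$ if every system that produces a rejected history violates $\varphi$. It is \emph{complete} for $\varphi$ if every system that violates $\varphi$ produces a rejected history. A formula is \emph{monitorable} if it has a sound and complete monitor. These notions do not depend on the mechanism by which~\cite{AFX} collects traces, so we do not recall it.

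\begin{theorem}[\cite{AFX}]\label{thm:afx}
If $I\subseteq D$, then a formula is monitorable iff it is equivalent to a formula of \sv{D\cap E}.
\end{theorem}

\section{Conclusive Histories}\label{sec:concl}

We first state what any method based on histories can achieve.

\begin{definition}
A history is \emph{conclusive} for $\varphi$ if every system that produces it violates $\varphi$. A formula $\varphi$ is \emph{observable} if every system that violates it produces a history that is conclusive for $\varphi$. \qed
\end{definition}

A sound analysis can reject conclusive histories only. Hence $\varphi$ is observable iff some set of histories, not necessarily a computable one, is sound and complete for it. Since $\epsilon\in T_p$ for every $p$, it suffices to consider non-empty histories.

\subsection{Plain Systems and Models}

A system is \emph{plain} if its ILTS has no $\tau$-transitions and $\simeq$ is equality. It is \emph{finite} if it has finitely many states and transitions. Internal steps can make $\weak{\alpha}$ non-deterministic even when $\alpha\in D$, so we put
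\[F=D\ \text{ if }I=\emptyset,\qquad F=\emptyset\ \text{ otherwise}.\]
A \emph{model} is a transition system over $E$ in which every state has at most one $\alpha$-successor for each $\alpha\in F$. Formulae are read in models with the ordinary modalities. The relations $\weak{\alpha}$ of a plain system form a model, its \emph{external view}.

\begin{lemma}\label{lem:plain}
\begin{enumerate}
\item Every system has the same traces, and satisfies the same formulae, as some plain system.
\item A formula that holds at a state of some model also holds at a finite plain system $p$. We can choose $p$ so that it satisfies the same formulae as every state that it reaches by internal steps.
\end{enumerate}
\end{lemma}

We may therefore assume that systems are plain, and test entailments on models.

\subsection{Types and Colourings}

Fix a formula $\varphi$, and let $E_\varphi$ be the finite set of actions in it. Let $\cl$ be the least set that contains $\varphi$ and $[\alpha]\F$ for $\alpha\in E_\varphi$, and is closed under duals, fixed-point unfolding and taking operands of $\wedge$, $\vee$ and modalities. Its size $n$ is $O(|\varphi|)$. The \emph{type} $\tp(x)$ of a state $x$ is the set of formulae of $\cl$ that $x$ satisfies. Let $\Tp$ be the set of types of states of models, and $S_\varphi=\{s\in\Tp\mid\varphi\in s\}$.

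\begin{definition}
For $s,t\in\Tp$, we write $s\step{\alpha}t$ if, for every $[\alpha]\psi\in\cl$,
\begin{itemize}
\item $[\alpha]\psi\in s$ implies $\psi\in t$, and
\item when $\alpha\in F$, also $\psi\in t$ implies $[\alpha]\psi\in s$.
\end{itemize}
For $S\subseteq\Tp$ and $w\in E^*$, the set $Sw$ contains the types reachable from $S$ along $w$. We write $sw$ for $\{s\}w$.

A \emph{colouring} of a transition system over $A$ is a map $c$ from its states to $\Tp$ such that $x\step{\alpha}y$ implies $c(x)\step{\alpha}c(y)$, and $x\step{\gamma}y$ implies $c(x)=c(y)$. A tree is \emph{colourable from} $S$ if some colouring gives its root a colour in $S$. \qed
\end{definition}

For instance, $\tp$ is a colouring of every model. A path labelled $u$ is colourable from $S$ iff $S\bar u\neq\emptyset$.

For $H\neq\emptyset$, we build $\tree(H)$ from disjoint paths, one for each trace in $H$. We identify two nodes when they are reached by the same word and this word lies in $D^*$. The result is a finite plain tree, which shares exactly the prefixes that determinism forces a system to share.

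\begin{proposition}\label{prop:colour}
A non-empty history $H$ is conclusive for $\varphi$ iff $\tree(H)$ is not colourable from $S_\varphi$. If $H$ is not conclusive, then a finite plain system satisfying $\varphi$ produces it.
\end{proposition}

\section{Optimal Monitors}\label{sec:opt}

A monitor can check that no colouring exists. Along a deterministic prefix, it refutes each possible colour in turn, possibly with different traces. After a non-deterministic action, it follows a single trace and keeps the set of colours that remain possible.

\begin{definition}\label{def:eqs}
For $C\subseteq E$ and $S\subseteq\Tp$, let $\Psi_S$ and $\Phi^C_S$ be the greatest solution of
\begin{align*}
\Psi_\emptyset&=\F,\qquad\Psi_S=\bigwedge_{\alpha\in E_\varphi}[\alpha]\Psi_{S\alpha}\quad(S\neq\emptyset),\\
\Phi^C_S&=\Psi_S\wedge\Bigl(\F\vee\bigvee_{s\in S}\ \bigwedge_{\alpha\in E_\varphi}[\alpha]\Theta_{\alpha,s\alpha}\Bigr),
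\end{align*}
where $\Theta_{\alpha,S}$ stands for $\Phi^C_S$ if $\alpha\in C$ and for $\Psi_S$ otherwise. The \emph{optimal monitor} of $\varphi$ is $m_\varphi=\syn(\Phi^{D\cap E}_{S_\varphi})$. \qed
\end{definition}

The usual elimination of variables turns this finite system into closed guarded formulae $\Psi_S\in\sHML$ and $\Phi^C_S\in\sv{C}$ with the same infinite unfoldings as the equations. The rules for $\rej$ depend only on these unfoldings, so we reason with the equations directly.

The conjunct $\Psi_S$ is logically redundant, but the monitor needs it. An internal action may set the flag to $\fa$ and so disable $\oplus$, and the monitor must then still reject on the evidence of one trace.

\begin{theorem}[Optimality]\label{thm:opt}
For every signature, every $\varphi\in\recHML$ and every history $H\neq\emptyset$, the monitor $m_\varphi$ rejects $H$ iff $H$ is conclusive for $\varphi$.
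\end{theorem}

Thus no sound analysis, whatever its computational power, rejects a non-empty history that $m_\varphi$ does not. In particular, nothing is gained by allowing monitors to name internal actions.

\section{Monitorability}\label{sec:mon}

The actions under which disjunctions remain monitorable are
\[B=\begin{cases}D\cap E&\text{if }I\subseteq D,\\ \emptyset&\text{otherwise.}\end{cases}\]
Note that $F\subseteq B$. The next statement is due to~\cite{AFX}, except for completeness when $I\not\subseteq D$. We include a proof of all of it.

\begin{proposition}\label{prop:syn}
The monitor $\syn(\psi)$ is sound for every $\psi\in\sv{}$, and complete for every $\psi\in\sv{B}$.
\end{proposition}

Let $\varphi^\sharp=\Phi^B_{S_\varphi}\in\sv{B}$. This formula is the strongest observable consequence of $\varphi$.

\begin{proposition}\label{prop:smc}
The formula $\varphi$ entails $\varphi^\sharp$, and $\varphi^\sharp$ entails every observable formula that $\varphi$ entails.
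\end{proposition}

\begin{theorem}[Monitorability and Maximality]\label{thm:max}
For every signature and every $\varphi\in\recHML$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is observable;
\item $\varphi$ is monitorable;
\item $\varphi$ is equivalent to a formula of \sv{B};
\item $\varphi\equiv\varphi^\sharp$.
\end{enumerate}
\end{theorem}

When $I\subseteq D$, the equivalence of (2) and (3) is Thm.~\ref{thm:afx}, and (1) shows that its fragment is maximal for all analyses of histories. When $I\not\subseteq D$, the observable formulae are the finite disjunctions of \sHML\ formulae, however many other actions are deterministic.

\begin{example}
For $\varphi_2$ from Ex.~\ref{ex:three} we have $\varphi_2^\sharp\equiv[\get][\err]\F$. If $\get\in B$, then $\varphi_1^\sharp\equiv\varphi_1$. Adding the action $\delta$ of Ex.~\ref{ex:two} to the signature gives $\varphi_1^\sharp\equiv\T$. Even so, $m_{\varphi_1}$ still rejects $\{\get\,\ack,\ \get\,\err\}$. The optimal monitor can therefore detect more than any sound and complete monitor for a consequence of the formula. \qed
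\end{example}

\begin{remark}\label{rem:class}
Thms.~\ref{thm:opt} and~\ref{thm:max} remain true if systems range over any class that contains the finite plain ones, for example over the states of one sufficiently rich ILTS. By Prop.~\ref{prop:colour} the conclusive histories are the same, and by Lem.~\ref{lem:plain} so are the entailments. The proof of Prop.~\ref{prop:smc} then needs to be applied to finite plain systems only. Over a smaller class, more formulae may be monitorable. \qed
\end{remark}

\section{Deciding Monitorability}\label{sec:decide}

Monitorability is a property of the meaning of a formula, so inspecting its syntax does not decide it. Thm.~\ref{thm:max} gives a decision procedure, but Def.~\ref{def:eqs} may have doubly exponentially many equations. We avoid constructing $\varphi^\sharp$ by using two tests.

In this section, a \emph{finite tree} is a finite tree-shaped model over $E_\varphi$, written with $0$, prefixing and $+$. A \emph{split} $U\leadsto U'$ replaces, at some node of $U$, a summand
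\[\alpha.w.(V+V')\qquad\text{by}\qquad\alpha.w.V+\alpha.w.V',\]
where $\alpha\in E_\varphi\setminus B$ and $w\in E_\varphi^*$.

\begin{proposition}\label{prop:tests}
A formula $\varphi$ is monitorable iff both of the following hold.
\begin{itemize}
\item[(T1)] If some colouring of a model gives a state a colour in $S_\varphi$, then that state satisfies $\varphi$.
\item[(T2)] If $U\leadsto U'$ and $U'$ satisfies $\varphi$, then $U$ satisfies $\varphi$.
\end{itemize}
\end{proposition}

Test (T1) reduces to a satisfiability problem of polynomial size. Test (T2) compares only two trees at a time, so it needs pairs and triples of types rather than sets of types.

\begin{theorem}[Complexity]\label{thm:exp}
Monitorability of \recHML\ formulae is decidable in exponential time. The input consists of $\varphi$, the set $D\cap E_\varphi$, and whether $I=\emptyset$ and whether $I\subseteq D$. The problem is \EXP-complete for every fixed signature with at least two external actions.
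\end{theorem}

Over a single run, a formula is monitorable for violations iff it is equivalent to an \sHML\ formula~\cite{FAI}. This case reduces to ours.

\begin{corollary}\label{cor:single}
Deciding whether a \recHML\ formula is equivalent, over all labelled transition systems, to an \sHML\ formula is \EXP-complete.
\end{corollary}

The same analysis saves an exponential in the synthesis for monitorable formulae.

\begin{proposition}\label{prop:small}
For monitorable $\varphi$, an equivalent \sv{B} formula, and hence a sound and complete monitor, can be computed in exponential time as a system of equations of size $2^{O(n^2)}$.
\end{proposition}

\section{Bounding the Number of Traces}\label{sec:runs}

For monitorable $\varphi$, let
\[\runs(\varphi)=\sup_{p\not\models\varphi}\ \min\{|H|\mid\emptyset\neq H\subseteq T_p,\ H\text{ conclusive}\}.\]
By Thm.~\ref{thm:opt}, this is the number of traces that $m_\varphi$ needs for the worst violating system, and no sound analysis needs fewer. In~\cite{AFX}, a syntactic lower bound on the size of histories is proved for a normal-form fragment, and it is shown that a finite upper bound need not exist.

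\begin{theorem}\label{thm:runs}
Let $\varphi$ be monitorable.
\begin{enumerate}
\item If $A$ is finite, then $\runs(\varphi)\in\mathbb N\cup\{\infty\}$ is computable.
\item If $B=\emptyset$ and $\varphi$ contains $k$ universal modalities, then $\runs(\varphi)\leq\max(1,k)$.
\end{enumerate}
\end{theorem}

The bound in (2) is attained by $[\alpha_1]\F\vee\dots\vee[\alpha_k]\F$ for distinct actions $\alpha_i$. As in~\cite{AFX}, we count the traces that a verdict needs. A passive monitor may have to watch more executions before it sees them.

\section{Related Work}

The setting, the monitors and the fragment \sv{D\cap E} are due to Achilleos et al.~\cite{AFX}; see also Xuereb's thesis~\cite{Xue}. They observe that a non-deterministic internal action makes their synthesised monitor for a formula like $\varphi_1$ incomplete. Their maximality proof translates a given monitor back into a formula, and so it is tied to the monitor syntax. Our proof starts from the formula instead. Aceto et al.~\cite{Param} extend monitorability in a different way, by giving monitors information about states.

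Optimal monitors and strongest monitorable consequences were introduced by Aceto et al.~\cite{Best} for a single run, with a doubly exponential construction that is implemented in~\cite{Tool}. Thm.~\ref{thm:opt} and Prop.~\ref{prop:smc} are multi-run counterparts of their results. The formulae $\Psi_S$ follow the subset construction for bad prefixes of Kupferman and Vardi~\cite{KV}. We do not know of an earlier tight bound for the problem in Cor.~\ref{cor:single}.

Achilleos and Kyriakou~\cite{AK} identify the properties that can be verified from finitely many traces with the open sets of a topology on processes. In those terms, $\varphi$ is observable when its set of violations is open. Thm.~\ref{thm:max} describes the \recHML-definable open sets syntactically, in the presence of deterministic and internal actions.

Our results are also preservation theorems for the $\mu$-calculus, in the tradition of~\cite{DH,FV}. Henzinger et al.~\cite{HKM} show that deciding equivalence to a universal formula is \EXP-complete. Test (T1) is a variant of their problem that also requires finite counterexamples. Test (T2) checks a law in a finite algebra of types, an idea familiar from forest algebras~\cite{BW}. The types themselves are those of the filtration method~\cite{FL}.

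\section{Conclusion}

The monitors of~\cite{AFX} can extract from a history everything that it implies about a \recHML\ property. The properties whose violations are always detectable are those of \sv{B}, for every signature, and recognising them is as hard as deciding satisfiability. The determinism of internal actions is what allows disjunctions below modalities: if it fails for one action, only top-level disjunctions remain.

\paragraph*{Future Work}
Our characterisation uses no knowledge about a system beyond its signature. It would be useful to have one for a specific language, such as actors, whose terms realise only some behaviours. We have also not optimised the size of $m_\varphi$, or the cost of computing $\runs(\varphi)$.

\appendices

\section{Properties of Systems and Models}

We say that $x$ \emph{maps to} $y$ if some map on the states reachable from $x$ preserves labelled transitions and sends $x$ to $y$. A \emph{box} is a formula $[\alpha]\psi$. We use three standard facts.

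\smallskip\noindent\textbf{(F1)} A guarded formula is equivalent to a positive Boolean combination of the modal formulae in its closure, obtained by unfolding the fixed points outside modalities. Since $\cl$ is closed under duals, a type is determined by the boxes in it, and can be computed from them in polynomial time.

\smallskip\noindent\textbf{(F2)} As \sv{} has greatest fixed points only, violation of its formulae is the least relation closed under the following rules. Every state violates $\F$. A state violates a conjunction if it violates one conjunct, a disjunction if it violates both disjuncts, and a fixed point if it violates its unfolding. It violates $[\alpha]\psi$ if some $\alpha$-successor violates $\psi$. Consequently, if $x$ violates $\psi\in\sv{}$ and maps to $y$, then $y$ violates $\psi$. Also, for each $\psi\in\sHML$ there is a set $W\subseteq E^*$ such that a state of a model violates $\psi$ iff it has a trace in $W$.

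\smallskip\noindent\textbf{(F3)} The $\mu$-calculus with propositions has the finite model property~\cite{Koz}. Its satisfiability problem is decidable in time exponential in a polynomial of the size of the closure~\cite{EJ}; see~\cite{KMV} on this measure of size. The problem is \EXP-hard already for guarded formulae with one action~\cite{FL}.

The finite model property and the upper bound also hold when the actions of $F$ must be deterministic. To see this, replace each $\dia{\alpha}\psi$ with $\alpha\in F$ by $\dia{\alpha}\T\wedge[\alpha]\psi$. This does not change the meaning on structures where these actions are deterministic. In any other structure, the new formula stays true when we delete all but one $\alpha$-transition out of each state, for each $\alpha\in F$.

\begin{proof}[Proof of Lem.~\ref{lem:plain}]
(1) Identifying $\simeq$-equivalent states preserves traces, formulae, confluence and determinism, so assume that $\simeq$ is equality. Confluence makes $\step{\tau}$ Church--Rosser. Hence the relation $p\sim q$, meaning that $p$ and $q$ reach a common state by $\tau$-steps, is an equivalence. Repeated use of confluence gives, for $\eta\in A$:
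\begin{quote}
$(*)$ if $p\step{\eta}p'$ and $p\step{\tau}^*r$, then $r\step{\eta}r'$ and $p'\step{\tau}^*r'$ for some $r'$.
\end{quote}
On the classes of $\sim$, put $[p]\step{\eta}[p']$ whenever $p\step{\eta}p'$ and $\eta\in A$. By $(*)$, every $q\sim p$ matches this transition by $\tau$-steps followed by an $\eta$-step into $[p']$. So $q$ and $[q]$ have the same traces, and $q\mapsto[q]$ is a bisimulation for the relations $\weak{\alpha}$.

Suppose that $\eta\in D$, $p\sim q$, $p\step{\eta}p'$ and $q\step{\eta}q'$. Apply $(*)$ at a common $\tau$-reduct $r$ of $p$ and $q$. Both $p'$ and $q'$ reduce to the unique $\eta$-successor of $r$, so $p'\sim q'$. The quotient is therefore plain.

(2) By (F3) we may take the model finite. If $I=\emptyset$, it is already a plain system. Otherwise pick $\gamma\in I$. Replace each state $x$, with transitions $x\step{\alpha_i}y^i$ for $1\leq i\leq k$, by a $\gamma$-cycle through new states $x_0,\dots,x_k$, and add the transitions $x_i\step{\alpha_i}y^i_0$. Every action is now deterministic. We have $x_j\weak{\alpha}y_l$ iff $x\step{\alpha}y$, so every $x_j$ satisfies the same formulae as $x$.
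\end{proof}

\section{Proving Optimality}

\begin{lemma}\label{lem:realise}
Let $U$ be a finite plain tree and $s\in\Tp$. If $U$ maps to a plain system of type $s$, then $U$ is colourable from $\{s\}$. If $U$ is colourable from $\{s\}$, then it maps to a finite plain system of type $s$.
\end{lemma}

\begin{proof}
Let $h$ map $U$ to a plain system of type $s$. For a node $x$, let $\hat x$ be its highest ancestor, possibly $x$ itself, from which $x$ is reached by internal edges only. Put $c(x)=\tp(h(\hat x))$. Internal edges preserve $c$. If $x\step{\alpha}y$, then $\hat y=y$ and $h(\hat x)\weak{\alpha}h(y)$, so $c(x)\step{\alpha}c(y)$. The root has colour $s$.

Conversely, let $c$ be a colouring. For each node $x$, Lem.~\ref{lem:plain} gives a finite plain system $z_x$ that has type $c(x)$, as do all the states that it reaches by internal steps. Take these systems disjoint from $U$ and from each other. We add transitions from $U$ into them, and show by induction on the height of $x$ that $\tp(x)=c(x)$ afterwards. By (F1), it suffices to compare boxes.

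\emph{Case $I=\emptyset$.} For every transition $z_x\step{\alpha}z$, add $x\step{\alpha}z$, unless $\alpha\in F$ and $x$ has an $\alpha$-child. The result is plain. Let $[\alpha]\psi\in\cl$. If $\alpha\in F$ and $x$ has an $\alpha$-child $y$, then
\[x\models[\alpha]\psi\iff\psi\in c(y)\iff[\alpha]\psi\in c(x).\]
Otherwise, the $\alpha$-successors of $x$ are its $\alpha$-children and the $\alpha$-successors of $z_x$. If $[\alpha]\psi\in c(x)$, they all satisfy $\psi$. If not, some $\alpha$-successor of $z_x$ violates $\psi$.

\emph{Case $I\neq\emptyset$.} Fix $\gamma\in I$, and add $x\step{\gamma}z_x$ for every node $x$ that has no internal child. The result is plain. We include in the induction that every state reached from $x$ by internal steps has type $c(x)$. For states other than $x$, this follows from the induction hypothesis and the choice of the systems $z_y$.

Let $Y$ be the set of nodes of $U$ reached from $x$ by internal edges, including $x$. All have colour $c(x)$. A $\weak{\alpha}$-successor of $x$ is either a $\weak{\alpha}$-successor of some $z_y$ with $y\in Y$, or is reached by internal steps from an $\alpha$-child of a node of $Y$. In both cases its type $t$ satisfies $c(x)\step{\alpha}t$. So $x$ satisfies every box in $c(x)$. Since $Y$ is finite, $x$ reaches some $z_y$ with $y\in Y$ by internal steps. So $x$ violates every box of $\cl$ outside $c(x)$, as $z_y$ does.
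\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:colour}]
A plain system $p$ produces $H$ iff $\tree(H)$ maps to $p$. Indeed, paths from $p$ chosen for the traces in $H$ must agree on common prefixes in $D^*$. Now apply Lems.~\ref{lem:plain} and~\ref{lem:realise}.
\end{proof}

Actions outside $E_\varphi$ do not constrain colourings. If $\alpha\notin E_\varphi$, then $s\step{\alpha}t$ for all $s,t$. Moreover, any tree can be coloured constantly by the type of a state that has a loop for every external action. So a subtree entered by such an action can always be coloured, and $S\alpha w\neq\emptyset$ for all $S\neq\emptyset$ and $w$. With (F2), this gives, for states of models,
\begin{equation}\label{eq:psi}
x\models\Psi_S\iff Sw\neq\emptyset\text{ for every trace $w$ of $x$.}
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:opt}]
Write $N_S=\syn(\Psi_S)$ and $M_S=\syn(\Phi^{D\cap E}_S)$. No monitor rejects the empty history, under either flag. By the two rules for prefixes, $\rej(H,f,\alpha.m)$ holds iff
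\[\rej((g\alpha)^{-1}H,\ f\wedge\det(g\alpha),\ m)\quad\text{for some }g\in I^*.\]
We prove three claims, for all $H\neq\emptyset$ and $S\subseteq\Tp$.

\emph{(a) $\rej(H,f,N_S)$ iff $S\bar u=\emptyset$ for some $u\in H$.}
This is clear for $S=\emptyset$. For $S\neq\emptyset$, use induction on the length of the longest trace in $H$. The left side holds iff $H$ contains a trace $g\alpha v$ with $g\in I^*$, $\alpha\in E_\varphi$ and $(S\alpha)\bar v=\emptyset$. This is the right side, because $S\bar u\neq\emptyset$ when $\bar u$ is empty or begins outside $E_\varphi$.

\emph{(b) $\rej(H,\fa,M_S)$ iff $\rej(H,\fa,N_S)$.}
For $S=\emptyset$ both hold. Otherwise, the second component of $M_S$ is a $\oplus$-composition, to which no rule applies under the flag $\fa$.

\emph{(c) $\rej(H,\tr,M_S)$ iff $\tree(H)$ is not colourable from $S$.}
We use the same induction. If the component $N_S$ rejects $H$, then by (a) one path of $\tree(H)$ is already not colourable from $S$. So it suffices to show, for each $s\in S$, that
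\[K_s=\bigotimes_{\alpha\in E_\varphi}\alpha.\syn(\Theta_{\alpha,s\alpha})\]
rejects $H$ iff $\tree(H)$ is not colourable from $\{s\}$.

A colouring from $\{s\}$ must give the colour $s$ to all nodes reached by words in $I^*$. The subtrees at nodes reached by words $g\alpha$ with $g\in I^*$ can then be coloured independently. So no colouring exists iff, for some $g\in I^*$ and $\alpha\in E_\varphi$, a subtree reached by $g\alpha$ is not colourable from $s\alpha$. Fix $g$ and $\alpha$ with $H'=(g\alpha)^{-1}H\neq\emptyset$.
\begin{itemize}
\item If $g\alpha\in D^*$, there is one such subtree, namely $\tree(H')$. The analysis of $K_s$ continues with $\rej(H',\tr,M_{s\alpha})$, and the induction hypothesis applies.
\item Otherwise, these subtrees are separate paths, one for each trace in $H'$. The analysis continues with the flag $\fa$ and with $M_{s\alpha}$ or $N_{s\alpha}$. By (a) and (b), it succeeds iff one of the paths is not colourable from $s\alpha$.
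\end{itemize}
This proves (c). The theorem follows from (c) with $S=S_\varphi$ and Prop.~\ref{prop:colour}.
\end{proof}

\section{Proving Monitorability and Maximality}

\begin{proof}[Proof of Prop.~\ref{prop:syn}]
\emph{Soundness.} By induction on the derivation of $\rej(H,f,\syn(\psi))$, we show two statements:
\begin{itemize}
\item every plain system producing $H$ violates $\psi$;
\item if $f=\fa$, there is $u\in H$ such that every plain system with the trace $u$ violates $\psi$.
\end{itemize}
Only the prefix rules need an argument. Suppose that such a rule consumes the action $\eta$. If an $\eta$-successor of $p$ violates the formula of the premise, then $p$ violates $\psi$. If the flag of the premise is $\fa$, it supplies a trace $u$, and $\eta u$ proves both statements. If it is $\tr$, then $f=\tr$ and $\eta\in D$. A system that produces $H$ then has a unique $\eta$-successor, which produces the non-empty history $\eta^{-1}H$.

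\emph{Completeness.} By induction on derivations, rejection is preserved when traces are added to $H$, and it does not depend on the flag for monitors without $\oplus$. Also,
\begin{equation}\label{eq:prefix}
\rej(H,f\wedge\det(\gamma),m)\text{ implies }\rej(\gamma H,f,m).
\end{equation}
For $m=\alpha.m'$ this is a rule, and the other cases follow by induction.

Now let $\psi\in\sv{B}$, and let the plain system $p$ violate $\psi$. We find $H\subseteq T_p$ rejected by $\syn(\psi)$, by induction on the derivation of the violation in (F2). For $\F$ take $\{\epsilon\}$. For a disjunction take the union of the two histories. Conjunctions and fixed points are immediate.

For $\psi=[\alpha]\chi$, there are $g,g'\in I^*$ and a path labelled $g\alpha g'$ from $p$ to a state that violates $\chi$. This state produces a history $H$ rejected by $\syn(\chi)$. If $\alpha\in B$, then $g\alpha g'\in D^*$ and the flag stays $\tr$. If $\alpha\notin B$, then $\psi\in\sHML$ and the flag is irrelevant. In both cases, \eqref{eq:prefix} and the prefix rules show that $\syn(\psi)$ rejects $g\alpha g'H\subseteq T_p$.
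\end{proof}

\begin{lemma}\label{lem:coind}
If a colouring of a model gives $x$ a colour in $S$, then $x$ satisfies $\Psi_S$ and $\Phi^C_S$.
\end{lemma}

\begin{proof}
Interpret both $\Psi_S$ and $\Phi^C_S$ as the set of states whose colour is in $S$. This is a post-fixed point of the equations, where a state of colour $s$ satisfies the disjunct for $s$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:smc}]
Lem.~\ref{lem:coind}, applied to the colouring $\tp$, shows that $\varphi$ entails $\varphi^\sharp$. Let $\varphi$ entail an observable formula $\psi$, and let the plain system $p$ violate $\psi$. We show that $p$ violates $\varphi^\sharp$. Note that histories conclusive for $\psi$ are conclusive for $\varphi$.

If $I\subseteq D$, then $m_\varphi=\syn(\varphi^\sharp)$. The system $p$ produces a non-empty history that is conclusive for $\varphi$, and $m_\varphi$ rejects it by Thm.~\ref{thm:opt}. By soundness, $p$ violates $\varphi^\sharp$.

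Otherwise, let $\delta\in I\setminus D$. The system $\delta.p$ has the same $\weak{\alpha}$-successors as $p$, so it violates $\psi$. Hence some non-empty $H\subseteq\{\epsilon\}\cup\delta T_p$ is conclusive for $\varphi$. The paths of $\tree(H)$ share only the root. By Prop.~\ref{prop:colour}, for each $s\in S_\varphi$ there is thus a trace $u\in H$ with $s\bar u=\emptyset$. The word $\bar u$ is a trace of the external view of $p$, so $p$ violates $\Psi_{\{s\}}$ by \eqref{eq:psi}. Since $B=\emptyset$, this formula is the disjunct for $s$ in $\varphi^\sharp$. So $p$ violates all the disjuncts.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:max}]
(1) implies (4) by Prop.~\ref{prop:smc}, since $\varphi$ entails itself. (4) implies (3) since $\varphi^\sharp\in\sv{B}$. (3) implies (2) by Prop.~\ref{prop:syn}. (2) implies (1) since a sound monitor rejects only conclusive histories.
\end{proof}

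\section{Proving the Complexity Bounds}

A \emph{$B$-tree} is a finite tree in which every subtree entered by an action outside $B$ is a path.

\begin{lemma}\label{lem:btree}
\begin{enumerate}
\item Every finite tree $U$ can be turned by finitely many splits into a $B$-tree that maps to $U$.
\item A $B$-tree that satisfies $\Phi^B_S$ is colourable from $S$.
\item Assume (T1) and (T2). If a state $x$ of a model violates $\varphi$, then some $B$-tree violates $\varphi$ and maps to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call an edge \emph{critical} if its label is outside $B$ and all edges above it have labels in $B$. If $U$ is not a $B$-tree, some critical edge begins a summand $\alpha.w.(V+V')$ with $V,V'\neq0$. Split it. The result is a model, as $\alpha\notin F$, and it maps to $U$. It has the same number of leaves and one more critical edge. A tree has at most as many critical edges as leaves, so the process ends.

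(2) Use induction on the tree. Colour the root by some $s\in S$ whose disjunct it satisfies. A subtree entered by $\alpha\in B$ is a $B$-tree satisfying $\Phi^B_{s\alpha}$. A subtree entered by $\alpha\notin B$ is a path satisfying $\Psi_{s\alpha}$. Both are colourable from $s\alpha$, by induction and by \eqref{eq:psi}, respectively.

(3) Unravel $x$ along the actions of $E_\varphi$. The resulting tree violates $\varphi$, so by (T1) it is not colourable from $S_\varphi$. Since $\Tp$ is finite, compactness gives a finite subtree $U$, containing the root, that is not colourable from $S_\varphi$. As $\tp$ is a colouring, $U$ violates $\varphi$. By (T2), so does the $B$-tree obtained from $U$ in (1).
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:tests}]
Assume (T1) and (T2), and let $x$ violate $\varphi$. Take the $B$-tree $U$ of Lem.~\ref{lem:btree}(3). By (T1), it is not colourable from $S_\varphi$, so it violates $\varphi^\sharp$ by Lem.~\ref{lem:btree}(2). By (F2), $x$ violates $\varphi^\sharp$. Hence $\varphi\equiv\varphi^\sharp$, and $\varphi$ is monitorable.

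Conversely, let $\varphi\equiv\varphi^\sharp$. Then (T1) follows from Lem.~\ref{lem:coind}. For (T2), let $U\leadsto U'$ split a summand that begins with $\alpha\notin B$. The split does not change the traces of the node at which it occurs. Every box $[\alpha]\chi$ in the closure of $\varphi^\sharp$ is in \sHML, so by (F2) its truth at that node is unchanged. Boxes for other actions are unaffected there. By (F1), the node satisfies the same formulae of this closure before and after the split. The same then holds for each of its ancestors in turn. So $U$ and $U'$ agree on $\varphi^\sharp$, and hence on $\varphi$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:exp}]
\emph{Deciding (T1).} Introduce a proposition $P_\psi$ for each $\psi\in\cl$ and a new action $\#$. Let $\theta$ be the conjunction of $\dia{\#}\T$ and the formulae
\begin{align*}
&P_\psi\to[\#]\psi,\quad\neg P_\psi\to[\#]\neg\psi&&(\psi\in\cl),\\
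&P_{[\alpha]\psi}\to[\alpha]P_\psi&&([\alpha]\psi\in\cl),\\
&\neg P_{[\alpha]\psi}\to[\alpha]\neg P_\psi&&([\alpha]\psi\in\cl,\ \alpha\in F).
\end{align*}
We claim that (T1) fails iff
\[\neg\varphi\wedge P_\varphi\wedge\max Z.\Bigl(\theta\wedge\bigwedge_{\alpha\in E_\varphi}[\alpha]Z\Bigr)\]
is satisfiable in a structure where the actions of $F$ are deterministic.

Given such a structure, consider the model formed by the states reachable along $E_\varphi$. Colour each state by the set of those $\psi$ for which $P_\psi$ holds. This set is the type of a $\#$-successor, so it is in $\Tp$. The last two lines of $\theta$ make the map a colouring, and it refutes (T1). Conversely, given a colouring that refutes (T1), interpret the propositions by the colours. Give each state $x$ one $\#$-transition, to a state of type $c(x)$ in a disjoint model. The displayed formula then holds.

This formula has a closure of polynomial size, so (T1) is decidable in exponential time by (F3).

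\emph{Deciding (T2).} We compute $\Tp$ with one satisfiability test for each subset of $\cl$. The tree $\alpha.V$ satisfies $[\beta]\psi$ iff $\beta\neq\alpha$ or $V$ satisfies $\psi$. The tree $V+V'$ satisfies a box iff both summands do. It is a model iff no $\alpha\in F$ is enabled in both summands, which their types record through the formulae $[\alpha]\F$. By (F1), we obtain computable operations $0$, $\alpha.s$ and $s+t$ on types, the last being partial. Here and below, prefixes range over $E_\varphi$, and only defined sums are used. Compute three sets by saturation:
\begin{itemize}
\item $\Tp_0$ is the closure of $\{0\}$ under prefixing and sum. It is the set of types of finite trees.
\item $R$ is the closure of $\{(s+t,s,t)\mid s,t\in\Tp_0\}$ under prefixing all three components by the same action. It is the set of triples of types of $w.(V+V')$, $w.V$ and $w.V'$.
\item $Q$ starts from the pairs $(\alpha.r,\ \alpha.s+\alpha.t)$ with $(r,s,t)\in R$ and $\alpha\notin B$. It is closed under prefixing both components by the same action, and under adding the same type of $\Tp_0$ to both.
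\end{itemize}
The two closure operations for $Q$ build the context of a split, so $Q=\{(\tp(U),\tp(U'))\mid U\leadsto U'\}$. Thus (T2) holds iff $Q$ has no pair $(s,s')$ with $\varphi\notin s$ and $\varphi\in s'$. Each set has at most $2^{3n}$ elements, so this takes exponential time.

\emph{Hardness.} Let $a,b\in E$ be distinct. Let $\chi$ be a guarded $\mu$-calculus formula with one action and propositions $P_1,\dots,P_k$. Obtain $\chi'\in\recHML$ by translating
\begin{align*}
P_i&\ \text{ as }\ \dia{b}^i\dia{a}\T,\\
\Diamond\psi&\ \text{ as }\ \dia{b}^{k+1}\min Y.(\dia{a}\psi'\vee\dia{b}Y),
\end{align*}
and $\neg P_i$ and $\Box$ dually. Every model defines a Kripke structure, in which $P_i$ holds at the states with the trace $b^ia$ and edges are paths labelled in $b^{k+1}b^*a$. A state satisfies $\chi$ there iff it satisfies $\chi'$ in the model.

Conversely, every finite Kripke structure is obtained in this way from the original states of a deterministic model. Attach to each state $x=x_0$ a $b$-path $x_0,x_1,\dots$ of sufficient length. For $1\leq i\leq k$, give $x_i$ an $a$-transition to $0$ iff $P_i$ holds at $x$. Give $x_{k+j}$ an $a$-transition to the $j$th successor of $x$. By (F3) and Lem.~\ref{lem:plain}, $\chi$ is satisfiable iff some plain system satisfies $\chi'$.

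Let $\varphi=[a]\neg\chi'\vee\dia{b}\T$. If $\chi$ is unsatisfiable, then $\varphi\equiv\T$ is monitorable. If a plain system $p$ satisfies $\chi'$, then $a.p$ violates $\varphi$. But $a.p+b.0$ satisfies $\varphi$ and has every trace of $a.p$, so $\varphi$ is not observable. This reduces unsatisfiability to monitorability in polynomial time.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:single}]
Take $I=D=\emptyset$, so that the models are all the labelled transition systems, and pick $\alpha\in E$. We claim that $\varphi$ is equivalent to an \sHML\ formula iff $[\alpha]\varphi$ is monitorable. The forward implication follows from Thm.~\ref{thm:max}.

For the converse, $\varphi$ entails $\Psi_{S_\varphi}\in\sHML$ by Lem.~\ref{lem:coind}. Let $x$ satisfy $\Psi_{S_\varphi}$. By \eqref{eq:psi} and Prop.~\ref{prop:colour}, each trace $w$ of $x$ is a trace of some $y_w$ that satisfies $\varphi$. Every history of $\alpha.x$ is therefore produced by a finite sum of systems $\alpha.y_w$, and this sum satisfies $[\alpha]\varphi$. So $\alpha.x$ produces no conclusive history for $[\alpha]\varphi$. As that formula is monitorable, $x$ satisfies $\varphi$. Hence $\varphi\equiv\Psi_{S_\varphi}$.

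The reduction in the proof of Thm.~\ref{thm:exp} also gives hardness, since its formula is either equivalent to $\T$ or not observable.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:small}]
For $s\in\Tp$, take the greatest solution of
\begin{align*}
Y_0&=\F,\qquad Y_s=\bigwedge_{\alpha.t=s}[\alpha]Y_t\quad(s\neq0),\\
X_s&=\bigwedge_{\substack{\alpha_1.t_1+\dots+\alpha_k.t_k=s\\0\leq k\leq n}}\ \bigvee_{i=1}^k[\alpha_i]Z_{\alpha_i,t_i},
\end{align*}
where $Z_{\alpha,t}$ is $X_t$ if $\alpha\in B$ and $Y_t$ otherwise. The empty sum is $0$ and the empty disjunction is $\F$. These equations have size $2^{O(n^2)}$ and define formulae of \sv{B}.

By induction, using (F2), a state $x$ violates $Y_s$ iff a path of type $s$ maps to $x$. Likewise, $x$ violates $X_s$ iff a $B$-tree of type $s$ maps to $x$. The restriction $k\leq n$ is harmless: keeping one summand that violates each violated box of $\cl$ preserves the type of a tree, by (F1).

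Since $\varphi$ is monitorable, $x$ violates $\varphi$ iff some $B$-tree that violates $\varphi$ maps to $x$. One direction is Lem.~\ref{lem:btree}(3), and the other is (F2) applied to $\varphi^\sharp\equiv\varphi$. Hence $\varphi\equiv\bigwedge_{s\in\Tp\setminus S_\varphi}X_s$.
\end{proof}

\section{Proving the Bounds on Traces}

\begin{proof}[Proof of Thm.~\ref{thm:runs}]
(1) A history is conclusive iff its prefix closure is. View a non-empty prefix-closed history as a finite tree with at most one child for each action, and hence as a plain system. Call it \emph{minimal} if it is conclusive and no non-empty prefix-closed proper subset is.

Every violating system produces a minimal tree, and the leaves of that tree form a conclusive history. Conversely, a minimal tree is itself a violating system. By minimality, every non-empty conclusive history that it produces contains all its leaves. So $\runs(\varphi)$ is the supremum of the numbers of leaves of minimal trees.

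On a tree, the rules for $\rej$ define a least fixed point over triples consisting of a node, a flag, and one of the finitely many monitors in the unfolding of $m_\varphi$. By Thm.~\ref{thm:opt}, conclusiveness is therefore definable in monadic second-order logic, and so is minimality. The minimal trees thus form an effectively regular tree language~\cite{TW}. Its numbers of leaves are the word lengths of a context-free language, which form an effectively semilinear set~\cite{Par}. Their supremum is computable.

(2) Let the plain system $p$ violate $\varphi$. By Lem.~\ref{lem:btree}(3), some $\emptyset$-tree $U$ violates $\varphi$ and maps to the external view of $p$. This tree is a sum of paths. The closure of $\varphi$, taken without duals, contains at most $k$ boxes. For each of them that $U$ violates, keep one path that violates it, and let $U'$ be the sum of the paths kept.

Removing summands cannot make an existential modality true. So $U'$ violates every modal formula of this closure that $U$ violates, and by (F1) it violates $\varphi$. For each path $w$ of $U'$, choose $u\in T_p$ with $\bar u=w$. Let $H$ consist of these traces, or of $\epsilon$ if there are none. Then $U'$ maps to the external view of every plain system that produces $H$. By (F2) applied to $\varphi^\sharp\equiv\varphi$, the history $H$ is conclusive, and $|H|\leq\max(1,k)$.
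\end{proof}

\end{document}
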